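\documentclass{article}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Arg}{Arg}

\title{Global solvability of exponential growth forward--backward SDEs\\ driven by a marked point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully coupled forward--backward stochastic differential equations (FBSDEs) driven by a marked point process. If the marks are diffuse, we prove that an adapted solution exists in every dimension and on every time horizon. The coefficients are merely continuous, the generator may grow exponentially in the jump variable, and the terminal condition may be unbounded. No monotonicity, convexity, smallness or Markov structure is used. The condition on the noise is exact: existence fails, even for bounded smooth coefficients, if the marks have an atom or if a Brownian motion is added. In particular, we construct a Markovian Brownian FBSDE with bounded smooth coefficients and no adapted solution, and a mean field game with smooth data and additive common noise that has no strong equilibrium.
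\end{abstract}

\textbf{MSC2020-classification:} 60G55; 60H10; 91A16.

\tableofcontents

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) began with the Lipschitz theorem of Pardoux and Peng \cite{PP}. Kobylanski \cite{Kob} treated scalar equations of quadratic growth, and Briand and Hu \cite{BH06,BH08} allowed their terminal values to be unbounded. Jumps were added by Tang and Li \cite{TL} and by Barles, Buckdahn and Pardoux \cite{BBP}. In that setting the counterpart of quadratic growth is exponential growth; see El Karoui, Matoussi and Ngoupeyou \cite{EMN}. Equations driven by a marked point process (MPP) were studied in \cite{CF,CFJ}. Gu, Lin and Xu \cite{GLX} proved that such an equation is well posed when it is scalar, its generator is convex or concave with exponential growth, and its terminal value has all exponential moments. For systems of quadratic BSDEs we refer to Xing and \v Zitkovi\'c \cite{XZ}, and to the recent works of Fan, Hu and Tang \cite{FHT} and Wang \cite{Wang}.

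In these results the terminal value is given in advance. In control and equilibrium problems it usually depends on a state that is itself steered by the solution, and one has to solve a forward--backward system (FBSDE). Lipschitz FBSDEs are solvable on short intervals (Antonelli \cite{Ant}). The known results on long intervals require additional structure: Markovian coefficients with nondegenerate diffusion \cite{MPY,Del}, monotonicity \cite{HP,PW,Wu}, or conditions that keep a decoupling field Lipschitz \cite{MWZZ}. Some restriction is needed, since a linear two-point boundary value problem may have no solution \cite{MY}. That obstruction, however, disappears for bounded coefficients: without noise, Schauder's theorem then gives a solution on every interval. It is natural to ask whether this basic existence theorem survives in the presence of noise. Compactness arguments yield weak solutions, which live on an extension of the probability space \cite{AM,CDL}. To our knowledge, it was not known whether bounded smooth coefficients guarantee a solution adapted to the given noise.

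In this paper we answer this question, and the answer depends on the noise. Let $p$ be the random measure of an MPP, let $\nu(dt,de)=\phi_t(de)dA_t$ be its compensator, and put $q=p-\nu$. We consider
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
X_t&=\varphi(Y_0)+\int_0^t b(s,X_s,Y_s)ds+\int_0^t\!\!\int_E c(s,e,\Theta_s(e))\,\nu(ds,de)+\int_0^t\!\!\int_E\sigma(s,e,\Theta_s(e))\,p(ds,de),\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s)ds+\int_t^T\!\!\int_E F(s,e,\Theta_s(e))\,\nu(ds,de)-\int_t^T\!\!\int_E U_s(e)\,q(ds,de),
\end{aligned}\right.
\end{equation}
where $\Theta_s(e)=(X_{s-},Y_{s-},U_s(e))$, the process $X$ takes values in $\R^m$, and $Y$ takes values in $\R^n$. All coefficients except $\varphi$ may be random. Theorem \ref{thm existence} states that \eqref{FBSDE} has a solution whenever the mark distributions $\phi_t$ have no atoms. Beyond continuity, it assumes only growth conditions: $F$ satisfies the exponential growth condition of \cite{EMN,GLX} componentwise, and $g$ is dominated by a random variable with one exponential moment. The jump size $\sigma$ may depend on $U$ and is subject to no growth condition.

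We then show that the assumption on the noise cannot be weakened. It suffices to look at the system
\begin{equation}\label{test}
X_t=\int_0^t\Gamma_sY_s\,ds,\qquad Y_t=\E[g(X_T)\mid\F_t],
\end{equation}
with $\Gamma$ bounded and $g$ bounded and smooth in $x$. In the filtration of an MPP and a $d$-dimensional Brownian motion, all such systems are solvable if and only if $d=0$ and the marks are diffuse. In the filtration of a L\'evy process, they are all solvable if and only if the process is compound Poisson, up to a drift, with an atomless L\'evy measure (Theorem \ref{thm characterization}). In the Brownian case the counterexample can be taken Markovian, with deterministic $C^\infty$ coefficients and additive noise (Theorem \ref{thm Brownian}).

These results also bear on mean field games with common noise, for which Carmona, Delarue and Lacker \cite{CDL} established the existence of weak equilibria. Strong equilibria cannot be expected when the volatility is merely continuous, because strong existence then fails already for SDEs \cite{Barlow}. We show that they may also fail to exist when the data are smooth, the noise is additive and each player solves a strictly convex problem. In the same class of games, common shocks with diffuse marks always yield a strong equilibrium.

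Several ideas in the proofs come from elsewhere. The reduction to ordinary differential equations between jumps is due to Confortola, Fuhrman and Jacod \cite{CFJ}. The iteration on sets of continuation values, and the use of atomless moves of nature to convexify these sets, come from discrete-time dynamic games; see \cite{APS,MP,HS,BD}. Our counterexamples adapt an idea of Levy and McLennan \cite{LM}, who combined a circle of static equilibria with a very irregular function to rule out stationary equilibria in a stochastic game. Here the circle is produced by a smooth boundary value problem, and in the Brownian case the noise itself supplies the irregularity.

We do not address uniqueness, which already fails without noise, nor the mean reflection considered in \cite{GLX}. The generator in \eqref{FBSDE} is an integral of a function of $U_s(e)$, whereas \cite{GLX} allows a general functional of $U_s(\cdot)$. Proposition \ref{prop integral} shows that this restriction cannot be removed for coupled systems.

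Section \ref{section pre} fixes the setting and recalls three facts on measurable selections. Section \ref{section existence} proves existence, Section \ref{section nonexistence} contains the counterexamples and the characterization, and Section \ref{section mfg} treats mean field games. Three elementary lemmas are proved in the appendix.

\section{Preliminaries}\label{section pre}

Fix $T>0$ and a standard Borel space $E$. Let $(T_k,\zeta_k)_{k\ge1}$ be a nonexplosive MPP with marks in $E$, let $p=\sum_k\delta_{(T_k,\zeta_k)}$, and put $N_t=p((0,t]\times E)$. In this section and the next, $\FF=(\F_t)$ is the completed filtration generated by $p$. The compensator of $p$ is written $\nu(dt,de)=\phi_t(de)dA_t$, where $\phi$ is a predictable probability kernel and $A$ is the compensator of $N$. We set
\[
C_t=t+A_t,\qquad j_\lambda(w)=\frac{e^{\lambda w}-1-\lambda w}{\lambda}.
\]
On $\R^m$ and $\R^n$, $|\cdot|$ denotes the maximum norm. For $r\ge1$, $H^{2,r}_\nu$ is the space of predictable fields $U$ such that $\E[(\int_0^T\int_E|U|^2d\nu)^{r/2}]<\infty$.

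We use the following assumptions.

\medskip
\noindent(\textbf{H1}) $A$ is continuous and $A_T$ is bounded.

\medskip
\noindent(\textbf{H2}) \textbf{(Diffuse marks)} For $d\PP\otimes dA$-almost every $(\omega,t)$, the measure $\phi_t$ has no atom.

\medskip
\noindent(\textbf{H3}) There are constants $\lambda>0$ and $\beta\ge0$, a nondecreasing function $\psi$, a predictable process $\alpha\ge0$ and an $\F_T$-measurable $\xi\ge0$ such that the following hold.

\smallskip
\textbf{(a) (Continuity)} The coefficients $b,f,c,\sigma,F$ are predictable, and $g$ is $\F_T$-measurable. All of them are continuous in $(x,y,u)\in\R^m\times\R^n\times\R^n$. The map $\varphi:\R^n\to\R^m$ is deterministic and continuous.

\smallskip
\textbf{(b) (Growth of the forward drift)}
\[
|b(t,x,y)|\le\psi(|y|)(1+|x|),\qquad |c(t,e,x,y,u)|\le\psi(|y|)(1+|x|)e^{\lambda|u|}.
\]

\textbf{(c) (Exponential growth)} We have $|g(x)|\le\xi$ and $|f(t,x,y)|\le\alpha_t+\beta|y|$, and for $i=1,\dots,n$,
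\[
-\alpha_t-\beta|y|-j_\lambda(-u^i)\le F^i(t,e,x,y,u)\le\alpha_t+\beta|y|+j_\lambda(u^i).
\]

\textbf{(d) (Integrability)} The following random variable is integrable:
\[
\Xi=\exp\Big(\lambda e^{\beta C_T}\xi+\lambda\int_0^Te^{\beta C_s}\alpha_s\,dC_s\Big).
\]

\begin{definition}
A solution of \eqref{FBSDE} is a triple $(X,Y,U)$, with $X,Y$ adapted and c\`adl\`ag and $U$ predictable, such that almost surely all integrals in \eqref{FBSDE} converge absolutely and \eqref{FBSDE} holds for every $t\in[0,T]$.
\end{definition}

We next describe the filtration in terms of histories; see \cite{Jacod,LB,CFJ}. A \emph{history} is a finite sequence $h=(t_1,e_1,\dots,t_k,e_k)$ with $0<t_1<\dots<t_k\le T$. The set $H$ of histories is a standard Borel space. We write $t_h=t_k$ and $t_\emptyset=0$, and $h\oplus(t,e)$ denotes the history obtained by appending a jump at time $t>t_h$ with mark $e$. Let $h_t$ and $h_{t-}$ be the random histories observed on $[0,t]$ and $[0,t)$.

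Up to null sets, an $\F_T$-measurable random variable is a Borel function of $h_T$, and a predictable process is a Borel function of $(h_{t-},t)$. We accordingly write $g(h,x)$, $\xi(h)$, $b(h,t,x,y)$, $\alpha^h_t$, $A^h_t$, $C^h_t$, $\phi^h_t$ and so on, and we put
\[
\nu^h(dt,de)=\one_{\{t>t_h\}}\phi^h_t(de)\,dA^h_t .
\]
Given that the first $k$ jumps form the history $h$, the next jump has on $(t_h,T]\times E$ the law
\begin{equation}\label{next jump}
e^{-(A^h_t-A^h_{t_h})}\,\nu^h(dt,de).
\end{equation}
By setting $\nu$ and the coefficients equal to zero on exceptional sets, we may assume that each of (H1), (H2) and (H3)(a)--(c), when in force, holds along every history.

Finally, we recall three results on set-valued maps. In them, $S$ is a standard Borel space.

\medskip
\noindent(\textbf{M1}) (\cite[Theorems 18.18 and 28.8]{Kechris}) Let $Z$ be a Polish space and let $K\subset S\times Z$ be Borel with compact sections $K_s$. Then $\{s:K_s\ne\emptyset\}$ is Borel, and on this set there is a Borel map $s\mapsto k(s)\in K_s$. Moreover, $s\mapsto K_s$ is Borel as a map into the space of compact sets.

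\medskip
\noindent(\textbf{M2}) (Aumann \cite{Aumann}) Let $\phi$ be an atomless probability on $E$. Let $e\mapsto K(e)$ be measurable, with nonempty compact values in $\R^l$, and suppose that $\max_{k\in K(e)}|k|$ is $\phi$-integrable. Then the set $\int K\,d\phi$ of integrals of measurable selections of $K$ is compact and convex. Its support function is $\vartheta\mapsto\int\max_{k\in K(e)}\vartheta\cdot k\;\phi(de)$.

\medskip
\noindent(\textbf{M3}) (Mertens \cite{Mertens}) Let $\phi_s$ be a probability kernel from $S$ to $E$. Let $(s,e)\mapsto K(s,e)$ be Borel, with nonempty compact values in $\R^l$, and suppose that $\max_{k\in K(s,\cdot)}|k|$ is $\phi_s$-integrable for every $s$. If $v$ is Borel and $v(s)\in\int K(s,e)\phi_s(de)$ for every $s$, then there is a Borel map $k(s,e)\in K(s,e)$ such that $\int k(s,e)\phi_s(de)=v(s)$ for every $s$.

\section{Exponential growth FBSDE}\label{section existence}

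The main result of this section is the following.

\begin{thm}\label{thm existence}
Under (H1)--(H3), the FBSDE \eqref{FBSDE} has a solution $(X,Y,U)$ such that
\begin{equation}\label{Y bound}
e^{\lambda|Y_t|}\le\E[\Xi\mid\F_t],\qquad 0\le t\le T,
\end{equation}
and $U\in H^{2,r}_\nu$ for every $r\ge1$.
\end{thm}

Between two jumps, \eqref{FBSDE} is a two-point boundary value problem that involves the possible values of $(X,Y)$ after the next jump. These values are not unique, and the set that they form is not convex. Integration against the diffuse measure $\phi_t$ restores convexity, so that a fixed point theorem can be applied between jumps.

\subsection{A priori estimate on $Y$}

For $h\in H$ and $t\in[t_h,T]$, restart the MPP at time $t$ from the history $h$, and let $M(h,t)\in[1,\infty]$ be the expectation of $\Xi$ under the resulting law. By (H1) the restarted process does not explode. The function $M$ is Borel, and $M(h_t,t)$ is a version of $\E[\Xi\mid\F_t]$. Define
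\[
H^*=\{h\in H:M(h,t_h)<\infty\},\qquad
R(h,t)=e^{-\beta C^h_t}\Big(\frac1\lambda\log M(h,t)-\int_0^te^{\beta C^h_s}\alpha^h_s\,dC^h_s\Big)\quad(h\in H^*),
\]
where the last integral is computed along the history $h$. By (H3)(d), $\emptyset\in H^*$. When $h$ is fixed, we abbreviate $R_t=R(h,t)$ and $R'(t,e)=R(h\oplus(t,e),t)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemma apriori}
Let $h\in H^*$.

(i) We have $h\oplus(t,e)\in H^*$ for $\nu^h$-almost every $(t,e)$, and
\[
\mu^h(dt)=(1+\alpha^h_t)\,dC^h_t+\int_Ee^{\lambda R'(t,e)}\nu^h(dt,de)
\]
is a finite atomless measure on $(t_h,T]$.

(ii) The function $t\mapsto R_t$ is continuous, $0\le R_t\le\lambda^{-1}\log M(h,t)$, and $R_T=\xi(h)$. For $t_h\le s\le t\le T$,
\begin{equation}\label{supersolution}
R_s-R_t\ge\int_s^t(\alpha^h_r+\beta R_r)\,dC^h_r+\frac1\lambda\int_s^t\!\!\int_E\big(e^{\lambda(R'(r,e)-R_r)}-1\big)\nu^h(dr,de).
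\end{equation}
\end{lemma}

\subsection{The equation between two jumps}

We now describe the sets in which $(X,Y)$ will be allowed to land after a jump.

\begin{definition}\label{def admissible}
A Borel set $V\subset H^*\times\R^{m+n}$ is \emph{admissible} if, for every $h\in H^*$,

(i) the section $V(h)$ is closed and contained in $\{(x,y):|y|\le R(h,t_h)\}$;

(ii) for every continuous $\chi:\R^n\to\R^m$ there is $y$ such that $(\chi(y),y)\in V(h)$.
\end{definition}

Fix an admissible $V$. For $h\in H^*$, $t>t_h$, $e\in E$ and $z=(x,y)$, let
\[
\mathcal U(h,t,e,z)=\big\{u\in\R^n:\ (x+\sigma(h,t,e,z,u),\,y+u)\in V(h\oplus(t,e))\big\}.
\]
On the $\nu^h$-null set where $h\oplus(t,e)\notin H^*$, we put $\mathcal U=\{0\}$ instead. The set $\mathcal U$ is nonempty, by (ii) applied to $\chi(y')=x+\sigma(h,t,e,z,y'-y)$. It is compact and has a Borel graph. As a function of $z$, it is locally bounded and has a closed graph. For $\vartheta\in\R^{m+n}$, define
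\[
\Psi(h,t,e,z,u)=\big(c(h,t,e,z,u),\,-F(h,t,e,z,u)-u\big),\qquad
S_\vartheta(h,t,e,z)=\max_{u\in\mathcal U(h,t,e,z)}\vartheta\cdot\Psi(h,t,e,z,u).
\]
Then $S_\vartheta$ is upper semicontinuous in $z$, and it is Borel by (M1).

By (H3)(c),
\begin{equation}\label{one sided}
\pm(F^i+u^i)\le\alpha_t+\beta|y|+\frac1\lambda\big(e^{\pm\lambda u^i}-1\big).
\end{equation}
If $|y|\le R_t$ and $u\in\mathcal U$, then $|u|\le R_t+R'(t,e)$. Hence there is a constant $L_h$, independent of $V$, such that for $|y|\le R_t$,
\begin{equation}\label{domination}
|b|\,dt+\int_E\max_{u\in\mathcal U}|c|\,d\nu^h\le L_h(1+|x|)\,\mu^h(dt),\qquad
|f|\,dt+\int_E\max_{u\in\mathcal U}|F+u|\,d\nu^h\le L_h\,\mu^h(dt).
\end{equation}

Let $\mathcal C=C([0,T];\R^{m+n})$. We say that $z=(x,y)\in\mathcal C$ is \emph{confined at $h$} if it is constant on $[0,t_h]$ and $|y(t)|\le R(h,t)$ on $[t_h,T]$. For such a path, let $\mathcal J(h,z)$ be the set of $J\in\mathcal C$ such that $J(0)=0$ and
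\begin{equation}\label{support}
\vartheta\cdot(J(t)-J(s))\le\int_s^t\!\!\int_ES_\vartheta(h,r,e,z(r))\,\nu^h(dr,de)
\end{equation}
for all rational $0\le s<t\le T$ and all $\vartheta\in\mathbb Q^{m+n}$. The next lemma is the only place where (H2) is used.

\begin{lemma}\label{lemma convex}
The set $\mathcal J(h,z)$ is nonempty and convex. Its graph is Borel in $(h,z,J)$, and it is closed in $(z,J)$ for fixed $h$. Moreover, $J\in\mathcal J(h,z)$ if and only if
\begin{equation}\label{selection}
J(t)=\int_0^t\!\!\int_E\Psi(h,s,e,z(s),u(s,e))\,\nu^h(ds,de),\qquad 0\le t\le T,
\end{equation}
for some Borel map $u(s,e)\in\mathcal U(h,s,e,z(s))$. This map can be chosen to be Borel in $(h,z,J,s,e)$.
\end{lemma}

\begin{proof}
Convexity and the Borel property follow from \eqref{support}, which consists of countably many linear inequalities. Closedness follows from the upper semicontinuity of $S_\vartheta$, the bound \eqref{domination} and Fatou's lemma. Clearly \eqref{selection} implies \eqref{support}. Since $\mathcal U$ has a Borel selection by (M1), the set $\mathcal J(h,z)$ is nonempty.

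Conversely, let $J\in\mathcal J(h,z)$. By continuity, \eqref{support} holds for all $s<t$. Taking for $\vartheta$ the coordinate vectors and their negatives, we see that $dJ$ is absolutely continuous with respect to $\nu^h(dt,E)$. Its density $J'(t)$ is the almost everywhere limit of difference quotients over dyadic intervals, so it has a version that is Borel in $(h,J,t)$. Put
\[
K(h,z,t,e)=\{\Psi(h,t,e,z(t),u):u\in\mathcal U(h,t,e,z(t))\}.
\]
For $\nu^h(dt,E)$-almost every $t$, the measure $\phi^h_t$ is atomless, the map $K(h,z,t,\cdot)$ is $\phi^h_t$-integrably bounded, and
\[
\vartheta\cdot J'(t)\le\int_ES_\vartheta(h,t,e,z(t))\,\phi^h_t(de)\qquad\text{for all }\vartheta\in\mathbb Q^{m+n}.
\]
These three conditions define a Borel set of parameters $(h,z,J,t)$. On this set, $J'(t)\in\int K\,d\phi^h_t$ by (M2). By (M3) there is a Borel selection $k$ of $K$ whose $\phi^h_t$-integral is $J'(t)$. By (M1) there is a Borel selection $u$ of $\mathcal U$ with $\Psi(h,t,e,z(t),u)=k$. For the remaining parameters we take any Borel selection of $\mathcal U$. Then \eqref{selection} holds.
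\end{proof}

For a confined path, put $I(h,z)(t)=\int_{t_h}^{t\vee t_h}(b,-f)(h,s,z(s))\,ds$. A \emph{$V$-arc at $h$} is a path $z=(x,y)$, confined at $h$, such that
\begin{equation}\label{arc}
z-z(0)-I(h,z)\in\mathcal J(h,z),\qquad y(T)=g(h,x(T)).
\end{equation}
Thus a $V$-arc solves \eqref{FBSDE} as long as no jump occurs, and any jump takes it into $V$. Define
\[
\mathcal TV=\{(h,z(0)):\ h\in H^*,\ z\text{ is a $V$-arc at }h\}.
\]

\begin{prop}\label{prop step}
Let $V$ be admissible. For $h\in H^*$ and $r_0\geq 0$, the $V$-arcs at $h$ with $|x(0)|\le r_0$ form a compact subset of $\mathcal C$. The set $\mathcal TV$ is admissible.
\end{prop}

\begin{proof}
\textbf{Step 1: Compactness and measurability.}
By \eqref{domination} and Gronwall's lemma, a $V$-arc with $|x(0)|\le r_0$ satisfies
\begin{equation}\label{gronwall}
1+\sup_t|x(t)|\le(1+r_0)\exp\big(L_h\,\mu^h((t_h,T])\big).
\end{equation}
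These arcs are therefore bounded, and they are equicontinuous by \eqref{domination}. They form a closed set by Lemma \ref{lemma convex} and dominated convergence. This proves compactness, and it shows that $\mathcal TV(h)$ is closed. The set of triples $(h,z_0,z)$ such that $z$ is a $V$-arc at $h$ with $z(0)=z_0$ is Borel, and its sections over $(h,z_0)$ are compact. By (M1), $\mathcal TV$ is Borel. Hence (i) of Definition \ref{def admissible} holds, and it remains to prove (ii).

\smallskip
\textbf{Step 2: A truncated problem.}
Fix $h\in H^*$ and a continuous $\chi$. Let $r_0=\max\{|\chi(y)|:|y|\le R(h,t_h)\}$, and let $r$ be the right-hand side of \eqref{gronwall}. For $z=(x,y)\in\mathcal C$ and $t\ge t_h$, let $\hat x(t)$ and $\hat y(t)$ be the projections of $x(t)$ on $[-r,r]^m$ and of $y(t)$ on $[-R_t,R_t]^n$. Extend $\hat z=(\hat x,\hat y)$ as a constant to $[0,t_h]$. Then $\hat z$ is confined at $h$ and depends continuously on $z$.

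Let $\Phi(z)$ be the set of $\tilde z=(\tilde x,\tilde y)\in\mathcal C$ such that
\[
\tilde z-\tilde z(0)-I(h,\hat z)\in\mathcal J(h,\hat z),\qquad \tilde x(0)=\chi(\hat y(0)),\qquad \tilde y(T)=g(h,\hat x(T)).
\]
By Lemma \ref{lemma convex}, $\Phi$ has nonempty convex values and a closed graph. By \eqref{domination}, all its values lie in one bounded equicontinuous set, whose closed convex hull is compact. The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} gives $z\in\Phi(z)$.

\smallskip
\textbf{Step 3: The truncation is inactive.}
Since $|\hat x|\le|x|$ and $|x(0)|\le r_0$, the bound \eqref{gronwall} holds for $z$. Hence $\hat x=x$.

Suppose that $y^i(s)>R_s$ for some $i$ and some $s\ge t_h$. Since $y^i(T)\le\xi(h)=R_T$, there is a first time $t>s$ with $y^i(t)=R_t$. On $(s,t)$ we have $\hat y^i=R$. The selection $u$ given by Lemma \ref{lemma convex} therefore satisfies $u^i\le R'-R$ there. By \eqref{one sided} and \eqref{supersolution},
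\[
y^i(s)-y^i(t)=\int_s^tf^i\,dr+\int_s^t\!\!\int_E(F^i+u^i)\,d\nu^h
\le\int_s^t(\alpha^h+\beta R)\,dC^h+\frac1\lambda\int_s^t\!\!\int_E\big(e^{\lambda(R'-R)}-1\big)d\nu^h\le R_s-R_t.
\]
This contradicts $y^i(s)>R_s$. The same argument applies to $-y^i$, so $\hat y=y$. Thus $z$ is a $V$-arc at $h$ with $x(0)=\chi(y(0))$.
\end{proof}

\subsection{Existence of exponential growth FBSDEs}

\begin{proof}[Proof of Theorem \ref{thm existence}]
\textbf{Step 1: An invariant admissible set.}
The set $V_0=\{(h,x,y):h\in H^*,\ |y|\le R(h,t_h)\}$ is admissible and contains every admissible set. Put $V_{j+1}=\mathcal TV_j$. Since $\mathcal T$ preserves inclusion, the sets $V_j$ decrease. Their intersection $V_\infty$ is admissible. Indeed, for each $h$ and $\chi$, the sets $\{y:(\chi(y),y)\in V_j(h)\}$ are nonempty, compact and decreasing.

We claim that $V_\infty\subset\mathcal TV_\infty$. Let $(h,z_0)\in V_\infty$. The sets of $V_j$-arcs at $h$ starting from $z_0$ are nonempty, compact and decreasing, so they have a common element $z$. The compact sets $\mathcal U$ associated with $V_j$ decrease to the one associated with $V_\infty$. The same is therefore true of the functions $S_\vartheta$. By dominated convergence we can pass to the limit in \eqref{support}, and $z$ is a $V_\infty$-arc. This proves the claim.

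\smallskip
\textbf{Step 2: Construction of the solution.}
By Step 1 and (M1), we can choose for each $(h,z_0)\in V_\infty$ a $V_\infty$-arc at $h$ starting from $z_0$, in a Borel way. Lemma \ref{lemma convex} provides a corresponding Borel selection $u$.

Choose $y_0$ with $(\varphi(y_0),y_0)\in V_\infty(\emptyset)$. Let $z^\emptyset$ be the chosen arc starting from this point, and let $u^\emptyset$ be its selection. Suppose that $z^h=(x^h,y^h)$ and $u^h$ have been defined, and let $h'=h\oplus(t,e)\in H^*$. By the definition of $\mathcal U$, the point
\[
\big(x^h(t)+\sigma(h,t,e,z^h(t),u^h(t,e)),\ y^h(t)+u^h(t,e)\big)
\]
belongs to $V_\infty(h')$. Let $z^{h'}$ be the chosen arc at $h'$ starting from this point, and let $u^{h'}$ be its selection. This defines $z^h$ and $u^h$, as Borel functions of $h$, for every history all of whose initial segments are in $H^*$. We set them equal to zero for the other histories. By Lemma \ref{lemma apriori}(i) and \eqref{next jump}, almost surely $h_t\in H^*$ for all $t$. Put
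\[
(X_t,Y_t)=z^{h_t}(t),\qquad U_t(e)=u^{h_{t-}}(t,e).
\]
Then $(X,Y)$ is adapted and c\`adl\`ag, and $U$ is predictable.

\smallskip
\textbf{Step 3: Verification of the solution.}
Between jumps, \eqref{arc} and \eqref{selection} give
\[
dX=b\,dt+\int_Ec\,d\nu,\qquad dY=-f\,dt-\int_E(F+U)\,d\nu.
\]
At time $T_k$, the process $X$ jumps by $\sigma(T_k,\zeta_k,\Theta_{T_k}(\zeta_k))$ and $Y$ jumps by $U_{T_k}(\zeta_k)$. Also $X_0=\varphi(Y_0)$ and $Y_T=g(X_T)$. There are finitely many jumps, and on each arc all integrals converge absolutely by \eqref{domination} and Lemma \ref{lemma apriori}(i). Summing over the arcs gives \eqref{FBSDE}.

The arcs are confined, so \eqref{Y bound} follows from Lemma \ref{lemma apriori}(ii). By Doob's maximal inequality, $Y_*=\sup_t|Y_t|$ has an exponential tail. So does $N_T$, because $\exp(N_t-(\mathrm e-1)A_t)$ is a supermartingale and $A_T$ is bounded. Hence $\int_0^T\int_E|U|^2dp\le4Y_*^2N_T$ has moments of all orders. By Garsia's inequality the same holds for its compensator, so $U\in H^{2,r}_\nu$ for every $r\ge1$.
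\end{proof}

\section{FBSDEs without solutions}\label{section nonexistence}

In this section $\FF$ may be any filtration satisfying the usual conditions. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

\begin{definition}
The filtration $\FF$ has \emph{property (S)} if \eqref{test} has a solution whenever $\Gamma$ is a bounded predictable square matrix process, $g$ is $\F_T$-measurable, and $g(\omega,\cdot)\in C_b^\infty$ with bounds uniform in $\omega$.
\end{definition}

\begin{thm}\label{thm Brownian}
Let $W$ be a real Brownian motion and let $T>0$. There are smooth deterministic functions $D:[0,T]\to\R^{4\times4}$ and $\Sigma:[0,T]\to\R^4$, with $D$ diagonal, and a deterministic $g\in C^\infty_b(\R^4;\R^4)$, such that
\begin{equation}\label{Brownian FBSDE}
X_t=\int_0^tD_s^2\,Y_s\,ds+\int_0^t\Sigma_s\,dW_s,\qquad Y_t=\E[g(X_T)\mid\F_t]
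\end{equation}
has no solution in the filtration of $W$. More generally, it has no solution in any filtration for which $W$ is a Brownian motion and $\F_{T/2}=\F_{(T/2)-}$.
\end{thm}

In the Brownian filtration, the second equation of \eqref{Brownian FBSDE} is the BSDE $dY=Z\,dW$, $Y_T=g(X_T)$, with $Z$ square integrable. Since $Y$ is bounded by $\|g\|_\infty$, the drift $D_s^2y$ can be cut off for large $y$. All coefficients are then bounded and smooth.

\begin{thm}\label{thm characterization}
(i) Let $\FF$ be generated by an MPP satisfying (H1) and an independent $d$-dimensional Brownian motion, $d\ge0$. Then $\FF$ has property (S) if and only if $d=0$ and (H2) holds.

(ii) Let $\FF$ be generated by a L\'evy process in $\R^l$. Then $\FF$ has property (S) if and only if the process has no Gaussian part and its L\'evy measure is finite and atomless.
\end{thm}

\subsection{A smooth system that forces a jump}

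We identify $\R^2$ with $\C$ and write $\langle a,a'\rangle=\operatorname{Re}(\bar aa')$. On $\C\setminus(-\infty,0]$, let $\Arg$ be the argument with values in $(-\pi,\pi)$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lemma k}
There is $k\in C_b^\infty(\C\times\R;\R)$ with the following properties.

(i) $\partial_wk(z,w)\le1$ everywhere, and $k(z,w)$ does not depend on $z$ for large $|z|$.

(ii) If $|z|\le1$ and $z\notin(-\infty,0]$, then $k(z,w)=w$ if and only if $w=\Arg z$.

(iii) $k(0,w)=w$ for $|w|\le\pi$.
\end{lemma}

\begin{lemma}\label{lemma rough}
There is a Borel function $\varrho:[0,\infty)\to[0,1]$ such that, for every Lipschitz function $x$ from an interval of $[0,\infty)$ to $\C$, the set $\{s:x(s)\ne0,\ x(s)=|x(s)|e^{i\varrho(s)}\}$ is Lebesgue null.
\end{lemma}

Define $G:\R\times\C\times\R\to\C\times\R$ by
\[
G(\theta,x,w)=\big(e^{i(\theta+w)},\ k(-e^{-i\theta}x,w)\big).
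\]
By Lemma \ref{lemma k}(i), $G\in C_b^\infty$.

Let $\tau$ be a stopping time with $0<\tau\le T$, let $B\in\F_\tau$ with $B\subset\{\tau<T\}$, and let $\theta$ be real and $\F_\tau$-measurable. Let $\gamma^1,\gamma^2$ be bounded nonnegative predictable processes such that:
\begin{itemize}
\item $\gamma^1>0$ on $(0,\tau)$, $\gamma^1=0$ on $(\tau,T]$, and $\int_0^T\gamma^1_sds\le1$;
\item $\gamma^2=0$ on $[0,\tau]$ and outside $B$, while on $B$ we have $\gamma^2>0$ on $(\tau,T)$ and $\int_0^T\gamma^2_sds=1$.
\end{itemize}
We consider the following instance of \eqref{test} in $\C\times\R$:
\begin{equation}\label{model}
X^j_t=\int_0^t\gamma^j_sY^j_s\,ds\quad(j=1,2),\qquad (Y^1_t,Y^2_t)=\E\big[\one_BG(\theta,X^1_T,X^2_T)\,\big|\,\F_t\big].
\end{equation}
The next condition says that the direction $e^{i\theta}$ is too irregular to be reached by the forward equation.

\medskip
\noindent(\textbf{R}) For every predictable $\C$-valued process $v$ with $|v|\le1$, the variable $x=\int_0^\tau\gamma^1_sv_s\,ds$ satisfies
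\[
\PP\big(B\cap\{x\ne0,\ x=|x|e^{i\theta}\}\big)=0.
\]

\begin{prop}\label{prop jump}
Assume (R). If \eqref{model} has a solution, then there is an $\F_\tau$-measurable $\eta$ with $|\eta|=\one_B$ such that $\eta\one_{[\tau,T]}$ is a martingale.
\end{prop}

\begin{proof}
Put $x=X^1_T$, $w=X^2_T$ and $z=-e^{-i\theta}x$. The variables $x$ and $z$ are $\F_\tau$-measurable. Since $|Y^1|\le1$, we have $|z|\le1$.

\smallskip
\textbf{Step 1: The equation after $\tau$.}
Let $\Lambda_t=\int_0^t\gamma^2_sds$. On $B$, integration by parts gives
\[
w-Y^2_\tau=\int_\tau^T(1-\Lambda_s)\,dY^2_s,\qquad k(z,w)-w=Y^2_T-w=\int_\tau^T\Lambda_s\,dY^2_s.
\]
The function $w'\mapsto k(z,w')-w'$ is nonincreasing. Therefore
\[
\E\Big[\one_B\int_\tau^T\Lambda(1-\Lambda)\,d[Y^2]\Big]
=\E\big[\one_B(w-Y^2_\tau)(k(z,w)-w)\big]
\le\E\big[\one_B(w-Y^2_\tau)(k(z,Y^2_\tau)-Y^2_\tau)\big].
\]
The last expectation is zero, because $k(z,Y^2_\tau)-Y^2_\tau$ is bounded and $\F_\tau$-measurable. On $B$ we have $0<\Lambda<1$ on $(\tau,T)$, so $[Y^2]$ is constant on $[\tau,T)$ and $w=Y^2_\tau$. Hence $Y^2_T=\one_Bk(z,w)$ is $\F_\tau$-measurable, and it equals $Y^2_\tau$. We conclude that $w$ is $\F_\tau$-measurable and that $k(z,w)=w$ on $B$.

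\smallskip
\textbf{Step 2: The equation before $\tau$.}
By Step 1, $\eta=Y^1_T=\one_Be^{i(\theta+w)}$ is $\F_\tau$-measurable, so $Y^1=\eta$ on $[\tau,T]$. By (R), almost surely on $B$ either $x=0$ or $z\notin(-\infty,0]$. In the second case $w=\Arg z$ by Lemma \ref{lemma k}(ii), and so
\[
\eta=e^{i\theta}z/|z|=-x/|x|.
\]
Thus $\langle x,\eta\rangle\le0$ almost surely. On the other hand, $Y^1_s=\E[\eta\mid\F_s]$, which gives
\[
\E\langle x,\eta\rangle=\E\int_0^T\gamma^1_s\langle Y^1_s,\eta\rangle\,ds=\E\int_0^T\gamma^1_s|Y^1_s|^2\,ds.
\]
It follows that $Y^1=0$ on $[0,\tau)$, by right-continuity. Hence the martingale $Y^1$ equals $\eta\one_{[\tau,T]}$.
\end{proof}

\subsection{Brownian and L\'evy noise}

Take $\tau=T/2$, $B=\Omega$ and deterministic weights $\gamma^1,\gamma^2$. If $\F_\tau=\F_{\tau-}$, no martingale jumps at $\tau$. By Proposition \ref{prop jump}, the system \eqref{model} then has no solution under (R).

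To verify (R), suppose that for each $s<\tau$ we can write $\theta=\theta_s+\theta^s$, where $\theta_s$ is $\F_s$-measurable and $\theta^s$ is independent of $\F_s$. Put
\[
\varepsilon_s=\int_s^\tau\gamma^1_r\,dr,\qquad Q_s(\delta)=\sup_{|a|=1}\PP\big(|e^{i\theta^s}-a|\le\delta\big).
\]
With $x$ as in (R), the $\F_s$-measurable variable $x_s=\int_0^s\gamma^1_rv_r\,dr$ satisfies $|x-x_s|\le\varepsilon_s$. Let $\delta>\varepsilon_s$. On the event $\{|x|\ge\delta,\ x=|x|e^{i\theta}\}$ we have $x_s\ne0$ and $\big|e^{i\theta}-x_s/|x_s|\big|\le2\varepsilon_s/\delta$. Conditioning on $\F_s$, we see that this event has probability at most $Q_s(2\varepsilon_s/\delta)$. Thus (R) holds provided that
\begin{equation}\label{small ball}
\liminf_{s\uparrow\tau}Q_s(K\varepsilon_s)=0\qquad\text{for every }K>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm Brownian}]
Choose smooth functions $\chi_1,\chi_2\ge0$, positive exactly on $(0,T/2)$ and on $(T/2,T)$ respectively, with $\int_0^T\chi_j^2\,ds=1$. Put $\gamma^j=\chi_j^2$ and $\theta=\int_0^\tau\gamma^1_s\,dW_s$.

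The variable $\theta^s=\int_s^\tau\gamma^1_r\,dW_r$ is Gaussian with variance $\varsigma_s^2=\int_s^\tau(\gamma^1_r)^2dr>0$. Its law modulo $2\pi$ has density at most $1+1/\varsigma_s$, so $Q_s(\delta)\le\pi\delta(1+1/\varsigma_s)$. By the Cauchy--Schwarz inequality, $\varepsilon_s\le(\tau-s)^{1/2}\varsigma_s$. Hence \eqref{small ball} holds, and \eqref{model} has no solution.

It remains to make $\theta$ a state variable. On $\R^4=\R\times\C\times\R$, take
\[
D=\operatorname{diag}(0,\chi_1,\chi_1,\chi_2),\qquad\Sigma=(\gamma^1,0,0,0)^\top,\qquad g=(0,G).
\]
For any solution of \eqref{Brownian FBSDE}, the first coordinate of $X_T$ is $\theta$, and the other coordinates of $(X,Y)$ solve \eqref{model}.
\end{proof}

\begin{remark}\label{remark coin}
One additional coin toss makes the system solvable. Let $w=\pm\pi/2$ with equal probabilities, independently of $W$, and reveal $w$ at time $\tau$. By Lemma \ref{lemma k}(iii), the martingale $(Y^1,Y^2)=(e^{i(\theta+w)},w)\one_{[\tau,T]}$ gives a solution of \eqref{model} in the enlarged filtration, with $X^1=0$.
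\end{remark}

\begin{remark}
When $g$ is random, nondegeneracy of the forward noise does not help. Let $W$ be three-dimensional, and define $\theta$ from its first coordinate. With $\tilde X=X+W$, the system \eqref{model} becomes $d\tilde X=\Gamma Y\,dt+dW$ with terminal condition $G(\theta,\tilde X_T-W_T)$. Thus the global existence theorems of \cite{MPY,Del} do not extend to random coefficients.
\end{remark}

\subsection{Marks with an atom}

\begin{proof}[Proof of Theorem \ref{thm characterization}]
\textbf{Step 1: Sufficiency.}
If $d=0$ and (H2) holds, apply Theorem \ref{thm existence} with $b=\Gamma y$, with $\xi$ constant, and with $\varphi,c,\sigma,f,F,\alpha,\beta$ equal to zero. Since $U\in H^{2,2}_\nu$, the process $Y$ is a martingale, and we obtain a solution of \eqref{test}. This also proves sufficiency in (ii). Indeed, a L\'evy process with no Gaussian part and with a finite atomless L\'evy measure generates the same filtration as the MPP of its jumps, and this MPP satisfies (H1) and (H2).

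\smallskip
\textbf{Step 2: A Gaussian part or infinitely many jumps.}
In both (i) and (ii), the noise almost surely does not jump at $\tau=T/2$, so $\F_\tau=\F_{\tau-}$. If $d\ge1$ in (i), the proof of Theorem \ref{thm Brownian} shows that (S) fails.

In (ii), suppose that the process has a Gaussian part or an infinite L\'evy measure. Then one of its coordinates $L$ has the same property, and $L_t$ has an atomless law for every $t>0$ \cite[Theorem 27.4]{Sato}. Take $\theta=L_\tau$ and $\theta^s=L_\tau-L_s$. For each $s<\tau$, we have $Q_s(\delta)\to0$ as $\delta\to0$. Choose $s_j\uparrow\tau$ and $1\geq\delta_j\downarrow0$ with $Q_{s_j}(\delta_j)\le1/j$. Let $\gamma^1=1/T$ on $[0,s_1)$ and $\gamma^1=\delta_j/(jT)$ on $[s_j,s_{j+1})$, and let $\gamma^2=2/T$ on $(\tau,T]$. Then $\varepsilon_{s_j}\le\delta_j/j$, so \eqref{small ball} holds and (S) fails.

\smallskip
\textbf{Step 3: An atom.}
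It remains to treat an MPP that satisfies (H1) but not (H2), with $d=0$. This case includes a finite L\'evy measure with an atom.

For $l\ge0$ and $\delta>0$, let $\mathcal D$ be the Borel set of pairs $(h,t)$ such that $h$ has $l$ jumps, $t_h<t\le T-\delta$, and $\phi^h_t$ has an atom of mass at least $\delta$. Since (H2) fails, we can choose $l$ and $\delta$ such that $\E\int_0^T\one_{\mathcal D}(h_{t-},t)\,dA_t>0$. By (M1), there is a Borel choice $e^*(h,t)$ of such an atom. Put
\[
\tau=T_{l+1}\wedge T,\qquad B=\{(h_{\tau-},\tau)\in\mathcal D,\ \zeta_{l+1}=e^*(h_{\tau-},\tau)\},\qquad\theta=\varrho(C_\tau),
\]
\[
\gamma^1=\frac1T\one_{(0,\tau]},\qquad\gamma^2=\frac{\one_B}{T-\tau}\one_{(\tau,T]}.
\]
The process $\gamma^2$ is bounded by $1/\delta$.

We check (R). When the first $l$ jumps form $h$ and $T_{l+1}=t$, the variable $x$ equals $x^h(t)$, for a function $x^h$ that is Lipschitz in $t$. Since $|t-t'|\le|C^h_t-C^h_{t'}|$, it is also a Lipschitz function of $C^h_t$. By Lemma \ref{lemma rough}, the set of $t$ for which $x^h(t)\ne0$ and $x^h(t)=|x^h(t)|e^{i\varrho(C^h_t)}$ is $dC^h$-null, hence $dA^h$-null. Now (R) follows from \eqref{next jump}.

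Suppose that \eqref{model} has a solution, and let $\eta$ be given by Proposition \ref{prop jump}. On $B$, the last mark is determined by $(h_{\tau-},\tau)$. Hence $\eta=\one_B\,a(h_{\tau-},\tau)$ for a Borel function $a$ with $|a|=1$. The compensator of $\eta\one_{[\tau,T]}$ is
\[
\int_0^\cdot\one_{\mathcal D}(h_{t-},t)\,a(h_{t-},t)\,\phi_t(\{e^*(h_{t-},t)\})\,dA_t.
\]
Its expected total variation is at least $\delta\,\E\int_0^T\one_{\mathcal D}\,dA>0$. So $\eta\one_{[\tau,T]}$ is not a martingale, which is a contradiction.
\end{proof}

\subsection{The form of the generator}

The same device shows that the generator in \eqref{FBSDE} cannot be replaced by a general Lipschitz functional of $U$, even when the marks are diffuse.

\begin{prop}\label{prop integral}
Let $A_t=t$ and $\phi_t=\phi$, with $\phi$ atomless. Let $X$ and $Y$ take values in $\C\times\R$, and take $\varphi=b=c=f=0$,
\[
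\sigma=\one_{\{t\le T_1\}}\big(-e^{-i\varrho(t)}y^1,\ y^2+u^2\big),\qquad g(x^1,x^2)=(0,k(x^1,x^2)).
\]
In the backward equation, replace $\int_EF\,d\nu$ by $(\one_{\{t\le T_1\}}v_t,0)\,dt$, where
\[
v_t=\exp\Big(i\varrho(t)+i\int_E\big(Y^2_{t-}+U^2_t(e)\big)\phi(de)\Big).
\]
The resulting FBSDE has no solution with $Y$ bounded.
\end{prop}

\begin{proof}
Suppose that it has one. After $T_1$, the process $X$ is constant and $Y$ is a bounded martingale, so $Y=(0,k(X_{T_1}))$ there. Before $T_1$, the processes $Y^1$ and $v$ are deterministic functions $y(t)$ and $v(t)$, and $U^1=-y$. Hence $\dot y=y-v$ and $y(T)=0$. In particular, $y$ is Lipschitz and $|y|\le1$.

Put $z(t)=-e^{-i\varrho(t)}y(t)$. For almost every $(t,e)$, the value $w=Y^2_{t-}+U^2_t(e)$ before the first jump satisfies $w=k(z(t),w)$. By Lemma \ref{lemma rough}, for almost every $t$ either $y(t)=0$ or $z(t)\notin(-\infty,0]$. In the second case $v(t)=-y(t)/|y(t)|$ by Lemma \ref{lemma k}(ii). Therefore
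\[
\frac d{dt}|y|^2=2|y|^2-2\langle y,v\rangle\ge0\quad\text{a.e.}
\]
Since $y(T)=0$, we get $y\equiv0$. Then $v=0$ almost everywhere, which contradicts $|v|=1$.
\end{proof}

\section{Mean field games with common noise}\label{section mfg}

Let $\FF$ be the filtration of the common noise, and let $\hat W$ be an independent $n$-dimensional Brownian motion. A representative player chooses a square integrable control $a$, progressive for the filtration generated by $\FF$ and $\hat W$. The player's state is
\[
S_t=\int_0^tD_sa_s\,ds+\int_0^t\Sigma_s\,dW_s+\hat W_t.
\]
Here $D$ and $\Sigma$ are bounded and $\FF$-predictable, and the term in $W$ is absent when the common noise has no Brownian part. Given the terminal mean $\bar m$ of the population, the player minimizes
\[
\E\Big[\frac12\int_0^Ta_s\cdot a_s\,ds-S_T\cdot g(\bar m)\Big],
\]
where $g$ is bounded, $\F_T$-measurable and continuous. A \emph{strong equilibrium} is an $\F_T$-measurable $\bar m$, together with an optimal control, such that $\bar m=\E[S_T\mid\F_T]$.

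\begin{corollary}
(i) If the common noise is a real Brownian motion and $D,\Sigma,g$ are the smooth deterministic functions of Theorem \ref{thm Brownian}, the game has no strong equilibrium.

(ii) If the common noise is an MPP satisfying (H1) and (H2), every such game has a strong equilibrium.
\end{corollary}

\begin{proof}
Fix $\bar m$ and put $Y_t=\E[g(\bar m)\mid\F_t]$. By independence, $Y$ is also a martingale in the player's filtration. Up to a constant, the cost therefore equals $\E\int_0^T(\frac12a\cdot a-a\cdot D^\top Y)\,ds$. Its unique minimizer is $a=D^\top Y$. The equilibrium condition becomes
\[
\bar m=\int_0^TD_sD_s^\top Y_s\,ds+\int_0^T\Sigma_s\,dW_s.
\]
Thus strong equilibria correspond to solutions of the FBSDE with forward drift $DD^\top Y$ and terminal condition $g(X_T)$. Assertion (i) follows from Theorem \ref{thm Brownian}, and (ii) from Theorem \ref{thm existence}.
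\end{proof}

Theorem \ref{thm existence} also applies to games with finitely many states. For common shocks occurring at finitely many fixed dates, such games were solved in \cite{BHS}. Suppose that a player in state $i$ chooses transition rates $a_{ij}\in[0,\bar a]$ and pays the running cost $\frac12\sum_{j\ne i}a_{ij}^2+r^i(t,m_t)$ and the terminal cost $g^i(m_T)$, where $m_t$ is the distribution of the population. With $\hat a_{ij}(y)=(y^i-y^j)^+\wedge\bar a$, the mean field game system is
\begin{equation}\label{finite mfg}
\left\{\begin{aligned}
dm^j_t&=\sum_{i\ne j}\big(m^i_t\hat a_{ij}(Y_t)-m^j_t\hat a_{ji}(Y_t)\big)dt,\\
-dY^i_t&=\Big(r^i(t,m_t)+\sum_{j\ne i}\min_{0\le a\le\bar a}\big(\tfrac12a^2+a(Y^j_t-Y^i_t)\big)\Big)dt-\int_EU^i_t(e)\,q(dt,de),\qquad Y_T=g(m_T).
\end{aligned}\right.
\end{equation}

\begin{corollary}
Assume (H1) and (H2). Let $r$ be predictable and let $g$ be $\F_T$-measurable, both bounded and continuous in $m$. Then, for every initial distribution $m_0$, the system \eqref{finite mfg} has a solution in which $Y$ is bounded and $m_t$ is a probability vector.
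\end{corollary}

\begin{proof}
Extend $r$ and $g$ to $\R^n$ by composing them with the projection on the simplex. Then (H3) holds with $\alpha$ and $\xi$ constant, and Theorem \ref{thm existence} gives a solution with $Y$ bounded. Along each path, the first equation of \eqref{finite mfg} is a Kolmogorov forward equation, so $m_t$ remains a probability vector.
\end{proof}

\appendix
\section{Proofs in Sections \ref{section existence} and \ref{section nonexistence}}

\begin{proof}[Proof of Lemma \ref{lemma apriori}]
Write $M_t=M(h,t)$ and $M'(s,e)=M(h\oplus(s,e),s)$. Conditioning on the first jump after $t$ gives
\[
e^{-A^h_t}M_t=e^{-A^h_T}\,\Xi(h)+\int_t^T\!\!\int_Ee^{-A^h_s}M'(s,e)\,\nu^h(ds,de).
\]
For $h\in H^*$, the left-hand side is finite at $t=t_h$. Hence $\Xi(h)<\infty$, so that $\alpha^h$ is $dC^h$-integrable, and $M'\in L^1(\nu^h)$. Moreover, $M$ is continuous on $[t_h,T]$, $M_T=\Xi(h)$, and $dM=-\int_E(M'-M)\,d\nu^h$.

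Put $\ell_t=e^{\beta C^h_t}\ge1$. Since $\xi\ge0$ and $\alpha\ge0$, we have $M_t\ge\exp(\lambda\int_0^t\ell\alpha^h\,dC^h)$. Thus $R\ge0$ and $e^{\lambda R}\le e^{\lambda\ell R}\le M$. The same bound for the history $h\oplus(t,e)$ gives $e^{\lambda R'}\le M'$. This proves (i) and the first assertions of (ii).

The process $C$ and the integral of $\ell\alpha$ do not jump, so $M'/M=e^{\lambda\ell(R'-R)}$. Differentiating the definition of $R$, we obtain
\[
-dR=(\alpha^h+\beta R)\,dC^h+\int_E\frac{e^{\lambda\ell(R'-R)}-1}{\lambda\ell}\,d\nu^h.
\]
By convexity, $(e^{\ell w}-1)/\ell\ge e^w-1$ for all $\ell\ge1$ and $w\in\R$. This yields \eqref{supersolution}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma k}]
Choose a smooth function $\kappa$, constant near $+\infty$ and near $-\infty$, with $0\le\kappa'\le1$ and $\kappa(w)=w$ on $[-\pi,\pi]$. Choose a smooth compactly supported $\chi:\C\to[0,1]$ equal to $1$ on the closed unit disc. The function $\Delta(z)=|z|+\operatorname{Re}z$ is nonnegative and vanishes exactly on $(-\infty,0]$. Off this half-line, put $\rho=\chi e^{-1/\Delta}$. Extend $\rho$ and $\rho\Arg$ by zero to the half-line.

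On bounded sets and off the half-line, each derivative of $\Delta$ or of $\Arg$ is bounded by a constant times a power of $1/|z|$, and $1/|z|\le2/\Delta$. Hence all derivatives of $\rho$ and $\rho\Arg$ tend to zero at the half-line. Both functions are therefore smooth and compactly supported. Define
\[
k(z,w)=(1-\rho(z))\,\kappa(w)+\rho(z)\Arg z.
\]
Properties (i) and (iii) are immediate. Under the hypothesis of (ii) we have $\rho(z)>0$, so $k(z,\cdot)$ is a strict contraction. It fixes $\Arg z$, because $\kappa(\Arg z)=\Arg z$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma rough}]
Let $d_l(s)\in\{0,1\}$ be the $l$-th binary digit of the fractional part of $s$, and put $\varrho(s)=\sum_{j\ge1}3^{-j}d_{2j}(s)$. Let $\pi_j$ be the map that flips the digit $d_{2j}$. It preserves Lebesgue measure, and
\[
|\pi_js-s|=4^{-j},\qquad|\varrho(\pi_js)-\varrho(s)|=3^{-j}.
\]
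Let $S$ be a bounded Borel set of positive measure. Approximating $S$ by finite unions of dyadic intervals shows that $S\cap\pi_jS\ne\emptyset$ for all large $j$. Hence $e^{i\varrho}$ is not Lipschitz on $S$.

If the set in the statement had positive measure, it would contain such a set $S$ on which $|x|$ is bounded away from zero. On $S$, the function $e^{i\varrho}=x/|x|$ would be Lipschitz, which is impossible.
\end{proof}

\end{document}
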